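\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}
\newtheorem{lemmaX}{Lemma}
\renewcommand{\thelemmaX}{\Alph{lemmaX}}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Cyclic descent and greedy approximation]{Cyclic coordinate descent, Dykstra's algorithm, and greedy approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A convex function is minimized by gradient steps in $K$ blocks of variables. If the blocks are drawn at random, the expected error after $n$ passes is at most $R^2/n$, where $R$ depends only on the initial error and on the initial distance to a minimizer. For the cyclic order, the known estimates of this kind involve the size of a whole sublevel set. We determine what can be said in terms of $R$ alone.

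Adapting the greedy approximation argument that Borodin and Kopeck\'a used for alternating projections, we bound the error by $R^2n^{-1/(8K+10)}$. This exponent has the right order: the best one is at most $300/K$, and it is less than $1$ for every $K\ge3$. The same is true of Dykstra's algorithm for $K$ convex sets. For steps given by the global Lipschitz constant, the best exponent is of order $1/\log K$. In $\R^D$, cyclic coordinate descent may need $\exp(cD/\log^4D)$ passes to reach an accuracy that the random order reaches in a bounded number of passes.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X=X_1\oplus\dots\oplus X_K$ be an orthogonal sum of $K\ge2$ real Hilbert spaces. We write $x^j\in X_j$ for the blocks of $x\in X$, and $\nabla_jf$ for the blocks of a gradient. Let $f:X\to\R$ be convex and Fr\'echet differentiable, and let
\begin{equation}\label{lip}
|\nabla_jf(x+h)-\nabla_jf(x)|\le|h|,\qquad x\in X,\ h\in X_j,\ 1\le j\le K.
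\end{equation}
The case of Lipschitz constants $L_j$ and step sizes $1/L_j$ reduces to this one by rescaling the norms of the $X_j$. Given proper lower semicontinuous convex functions $\psi_j$ on $X_j$, we want to minimize
$$
F(x)=f(x)+\psi_1(x^1)+\dots+\psi_K(x^K).
$$
A \emph{step} in the $j$-th block replaces $x^j$ by
\begin{equation}\label{step}
\prox_{\psi_j}\bigl(x^j-\nabla_jf(x)\bigr),
\end{equation}
where $\prox_\psi(y)$ is the minimizer of $\psi+\frac12|\cdot-y|^2$. In the \emph{smooth case} all $\psi_j$ vanish, and (\ref{step}) is a gradient step. \emph{Cyclic descent} starts at a point $x_0$ with $F(x_0)<\infty$ and passes from $x_n$ to $x_{n+1}$ by steps in the blocks $1,\dots,K$, in this order. For a point $x_*$ with $F(x_*)\le F(x_0)$ we put
$$
\Delta_n=F(x_n)-F(x_*),\qquad R^2=|x_0-x_*|^2+2\Delta_0 .
$$

When $x_*$ is a minimizer, the following is known.
\begin{enumerate}
\item[(C1)] \emph{After $nK$ steps in independent, uniformly distributed blocks, the expected error is at most $R^2/(2n+2)$} \cite{Nes,LX}.
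\item[(C2)] \emph{For cyclic descent, $\Delta_n\le C(K)(\bar R^2+\Delta_0)/n$, where $\bar R$ is the diameter of the set $\{F\le F(x_0)\}$} \cite{BT,HWRL}.
\item[(C3)] \emph{For quadratic functions of $D$ scalar variables, the cyclic order can be slower than the random one by a factor of order $D^2$} \cite{SY}.
\end{enumerate}
A recent comparison of the two orders for linear systems is given in \cite{YD}. The number $\bar R$ is not controlled by $R$, and it may be infinite. This leaves a basic question.

\smallskip
\noindent\emph{Does cyclic descent satisfy $\Delta_n\le C(K)R^2/n$? If not, what is its rate, and is it at least within a polynomial factor of random descent?}
\smallskip

Saha and Tewari \cite{ST} obtained a bound in terms of the initial distance under an isotonicity assumption. Kamri, Hendrickx and Glineur \cite{KHG} computed numerical bounds for small $K$ and $n$. To our knowledge the question has remained open.

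It has a counterpart for projections. Let $C_1,\dots,C_K$ be intersecting closed convex sets in a Hilbert space $H$, and let $u_*$ be the point of their intersection nearest to $u_0$. \emph{Dykstra's algorithm} starts with $u=u_0$ and with corrections $x^1=\dots=x^K=0$. Its $j$-th step is
\begin{equation}\label{dyk}
u_{\rm new}=P_{C_j}(u+x^j),\qquad x^j_{\rm new}=u+x^j-u_{\rm new}.
\end{equation}
The points $u_n$ obtained after $n$ cycles converge to $u_*$ \cite{BD}. To get a rate, it is natural to assume that Lagrange multipliers exist:
\begin{equation}\label{mult}
u_0-u_*=x_*^1+\dots+x_*^K,\qquad x_*^j\ \text{is an outer normal to $C_j$ at $u_*$}.
\end{equation}
For $K=2$ this gives $|u_n-u_*|^2=O(1/n)$ \cite{CP}. For larger $K$, rates are known for polyhedra \cite{DH} and under regularity assumptions on the sets \cite{WP}.

If the $C_j$ are subspaces, (\ref{dyk}) is the method of alternating projections, and (\ref{mult}) says that $u_0-u_*\in C_1^\perp+\dots+C_K^\perp$. For this case Borodin and Kopeck\'a \cite[Theorem~4]{BK} proved a polynomial rate. Their idea was to treat a cycle of projections like a step of a greedy algorithm. As in the work of DeVore and Temlyakov \cite{DT}, an auxiliary norm of the iterates is allowed to grow, and its growth is charged to the decay of the error. The resulting exponent tends to zero as $K$ grows. For subspaces this loss is not real, since Reich and Zalas \cite{RZ} later proved $|u_n-u_*|^2=O(1/n)$ for every $K$.

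We show that this idea works for general cyclic descent, and that there the loss is real. Let $\alpha(K)$ be the supremum of those $\alpha$ for which $\Delta_n=O(n^{-\alpha})$ in every smooth problem with $K$ blocks and a minimizer $x_*$. Theorems~\ref{upper} and~\ref{smooth} give
$$
\frac1{8K+10}\le\alpha(K)\le\frac{300}K\quad\text{and}\quad\alpha(K)<1\qquad\text{for all } K\ge3 .
$$
If the whole gradient is $1$-Lipschitz, the best exponent is of order $1/\log K$, and it is again less than $1$. By Corollary~\ref{cordyk} and Theorem~\ref{dykstra}, the displayed bounds also hold for the best exponent of $|u_n-u_*|^2$ under (\ref{mult}). In Theorem~\ref{scalar} we return to scalar coordinates in $\R^D$ and replace the polynomial gap (C3) by a nearly exponential one.

The letters $c$ and $C$ without indices stand for positive absolute constants.

\section{Polynomial convergence of cyclic descent}

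In this section $Q=K+1$. If $\nabla f$ is $1$-Lipschitz on the whole of $X$, we may take $Q=\log_2K+3$ instead. We write $d_n=x_{n+1}-x_n$.

Estimates like the next one are standard, see \cite{BT}. For quadratic $f$ the logarithm comes from triangular truncation, see \cite{Os}.

\begin{lemma}\label{cycle}
No step increases $F$. Moreover,
\begin{equation}\label{two}
|d_n|^2\le2(\Delta_n-\Delta_{n+1}),\qquad \Delta_{n+1}\le Q\,|d_n|\,|x_{n+1}-x_*| .
\end{equation}
\end{lemma}

\begin{proof}
Let $d=d_n$ and $y_j=x_n+d^1+\dots+d^j$. By (\ref{step}), the vector $p_j=-d^j-\nabla_jf(y_{j-1})$ is a subgradient of $\psi_j$ at $x_{n+1}^j$. This and (\ref{lip}) give
\begin{align*}
\psi_j(x^j_{n+1})&\le\psi_j(x_n^j)+\la p_j,d^j\ra,\\
f(y_j)&\le f(y_{j-1})+\la\nabla_jf(y_{j-1}),d^j\ra+\tfrac12|d^j|^2 .
\end{align*}
Hence $F(y_j)\le F(y_{j-1})-\frac12|d^j|^2$, and the first inequality follows.

Define $e\in X$ by $e^j=\nabla_jf(y_K)-\nabla_jf(y_{j-1})$. Then $e-d$ is a subgradient of $F$ at $x_{n+1}$, so it remains to show that $|e|\le(Q-1)|d|$.

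Fix $x$. The function $g=f-f(x)-\la\nabla f(x),\cdot-x\ra$ is nonnegative and satisfies (\ref{lip}). For $h\in X_l$ and any $j$,
$$
0\le g\bigl(x+h-\nabla_jg(x+h)\bigr)\le g(x+h)-\tfrac12|\nabla_jg(x+h)|^2,
$$
while $g(x+h)\le\frac12|h|^2$. Thus $|\nabla_jf(x+h)-\nabla_jf(x)|\le|h|$. It follows that $|e^j|\le\sum_l|d^l|\le\sqrt K|d|$ and $|e|\le K|d|$.

Now let $\nabla f$ be $1$-Lipschitz. Adding trivial blocks, we increase their number to $2^q$, $q=\lceil\log_2K\rceil$. For a dyadic interval $A\subset\{1,\dots,2^q\}$ let $e_A$ be the increment of $\nabla f$ during the steps in $A$. The set $\{j,\dots,2^q\}$ is a disjoint union of dyadic intervals of different lengths. So $e$ is a sum of $q+1$ vectors, one for each length, and each block of such a vector is either zero or the corresponding block of some $e_A$ with $A$ of this length. Its squared norm is at most $\sum_A|e_A|^2\le|d|^2$, the sum being over the intervals of this length. Hence $|e|\le(q+1)|d|\le(Q-1)|d|$.
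\end{proof}

The proof of the next theorem follows the plan of \cite[Theorem~4]{BK}, with the distance to $x_*$ as the auxiliary norm. A similar balance was used for AdaBoost in \cite{MRS}.

\begin{theorem}\label{upper}
For every $x_*$ with $F(x_*)\le F(x_0)$,
$$
F(x_n)-F(x_*)\le R^2\,n^{-1/(8Q+2)},\qquad n\in\NN .
$$
In particular $F(x_n)\to\inf F$, whether or not the infimum is attained.
\end{theorem}

\begin{proof}
We may assume that $\Delta_n>0$. Put $b_0=R$ and $b_{m+1}=b_m+|d_m|$, so that $|x_m-x_*|\le b_m$. By (\ref{two}), $\sum_{m<n}|d_m|^2\le2\Delta_0\le R^2$. Hence for $m<n$ we have $b_{m+1}\le2b_m$ and $\Delta_{m+1}\le Q|d_m|b_{m+1}$. By Bernoulli's inequality,
$$
\frac{b_{m+1}}{b_m}\le1+\frac{2|d_m|}{b_{m+1}}\le1+\frac{2Q|d_m|^2}{\Delta_{m+1}}
\le1+4Q\Bigl(\frac{\Delta_m}{\Delta_{m+1}}-1\Bigr)\le\Bigl(\frac{\Delta_m}{\Delta_{m+1}}\Bigr)^{4Q}.
$$
With $t=2\Delta_n/R^2$ this yields
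\begin{equation}\label{balance}
b_n\le R(\Delta_0/\Delta_n)^{4Q}\le R\,t^{-4Q}.
\end{equation}
On the other hand, $|d_m|\ge\Delta_n/(Qb_n)$ for all $m<n$, and so $n\Delta_n^2\le Q^2b_n^2R^2$. Together with (\ref{balance}) this gives $t^{8Q+2}\le4Q^2/n$. Finally, $4Q^2\le2^{8Q+2}$.
\end{proof}

\begin{corollary}\label{cordyk}
Under condition (\ref{mult}), Dykstra's algorithm satisfies
$$
|u_n-u_*|^2\le2R^2n^{-1/(8K+10)},\qquad R^2=|u_0-u_*|^2+\sum_j|x_*^j|^2 .
$$
\end{corollary}

\begin{proof}
We use the well-known dual form of the algorithm \cite{GM}. Let $X_j=H$, let $\psi_j$ be the support function of $C_j$, and let $f(x)=\frac12|u|^2$, where $u=u_0-\sum_jx^j$. Since $\prox_{\psi_j}=I-P_{C_j}$, the steps (\ref{step}) and (\ref{dyk}) coincide. We have $\psi_j(x^j)\ge\la x^j,u_*\ra$, with equality for $x^j=x_*^j$ and for $x^j=0$. Therefore $F(x)-F(x_*)\ge\frac12|u-u_*|^2$, with equality at $x_0=0$. Now apply Theorem~\ref{upper}.
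\end{proof}

\section{Slow orbits of a skew gradient step}

Inequality (\ref{balance}) allows the iterates to run away from the minimizer while the error decreases. We are going to show that they can really do so. The analogous loss for the pure greedy algorithm is also known to be real \cite{LT,KS}, though the examples there are different.

In all our examples the algorithm reduces to the iteration
$$
w\mapsto w-\beta(1+i\tau)\nabla\ph(w),\qquad\beta,\tau>0,
$$
in a complex Hilbert space $E$. We regard $E$ as a real space with the scalar product $\la\cdot,\cdot\ra=\re(\cdot,\cdot)$. The function $\ph$ notices a coordinate $\la g_t,w\ra$ only when it reaches a threshold that grows geometrically with $t$. Because of the term $i\tau$, lowering one coordinate will raise the later ones.

Let $I=\NN$ or $I=\{1,\dots,N\}$. Let $g_t\in E$, $|g_t|\le1$ for $t\in I$, and let $\rho>1$, $\eps>0$. Consider the convex cone
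$$
\mathcal C=\Bigl\{\Bigl(\sum_{t\in I}\lambda_tg_t,\ \eps v\Bigr):\ \lambda_t\ge0,\ \sum_{t\in I}\rho^t\lambda_t\le\eps^2v\Bigr\}\subset E\oplus\R .
$$
It is closed, since for bounded $v$ the admissible sequences $(\lambda_t)$ lie in a compact subset of $\ell_1$. For $w\in E$ we write
$$
P_{\mathcal C}(w,0)=\bigl(G(w),\eps v(w)\bigr),\qquad \ph(w)=\tfrac12|G(w)|^2+\tfrac12\eps^2v(w)^2,
$$
and we fix coefficients $\lambda_t(w)$ representing this point of $\mathcal C$.

\begin{lemma}\label{phi}
The function $\ph$ is convex, $\ph(0)=0$, and $\nabla\ph=G$ is $1$-Lipschitz. For all $w$ and $t$,
\begin{equation}\label{kkt}
\la g_t,w-G(w)\ra\le\rho^tv(w),\quad\text{with equality if }\lambda_t(w)>0 .
\end{equation}
If $M\ge0$, $\la g_t,w_0\ra\le M\rho^t$ for all $t$, and $\ph(w)\le\ph(w_0)$, then
\begin{equation}\label{size}
2\ph(w)\le\eps^2M^2,\qquad|G(w)|\le\eps^2M .
\end{equation}
\end{lemma}

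\begin{proof}
The number $2\ph(w)$ is the squared distance from $(w,0)$ to the polar cone of $\mathcal C$, which gives the first assertion. The vector $(w-G,-\eps v)$ lies in the polar cone, and $(g_t,\rho^t/\eps)\in\mathcal C$. This is the inequality in (\ref{kkt}). The same vector is orthogonal to $(G,\eps v)$, so
$$
\sum_t\lambda_t\la g_t,w-G\ra=\eps^2v^2\ge\sum_t\lambda_t\rho^tv ,
$$
which forces the equalities.

At $w_0$ we have $\eps^2v^2\le2\ph=\la w_0,G\ra\le\eps^2vM$. Hence $v(w_0)\le M$ and $2\ph(w_0)\le\eps^2M^2$. If $\ph(w)\le\ph(w_0)$, it follows that $v(w)\le M$ and $|G(w)|\le\sum_t\lambda_t(w)\le\eps^2M$.
\end{proof}

Given a sequence $w_0,w_1,\dots$ in $E$ and a number $\beta>0$, we put
$$
m_t(j,k)=\beta\sum_{j\le l<k}\lambda_t(w_l).
$$
Let $k_s$ be the first $k$ such that $\lambda_t(w_k)>0$ for some $t\ge s$, and $k_s=\infty$ if there is no such $k$.

\begin{lemma}\label{front}
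Let $\rho=\mu/\theta$, where $\mu>1$ and $0<\theta<1$, and let $\delta=(\mu-1)/6$. Let $\kappa_1\ge\kappa_2\ge\dots\ge0$ satisfy
\begin{equation}\label{kernel}
(1-\theta)\sum_{l\ge1}\kappa_l\mu^{-l}\ge2 .
\end{equation}
Assume that $|G(w_k)|\le\delta$ for all $k$, and that for all $s\in I$
\begin{gather}
\la g_s,w_0\ra\ge\frac{(1-\theta)\mu}{\mu-1}\,\kappa_s,\label{start}\\
\la g_s,w_k-w_j\ra\ge\sum_{t<s}\kappa_{s-t}m_t(j,k)-m_s(j,k)-\delta,\quad j\le k\le k_{s+1}.\label{push}
\end{gather}
If $s\in I$ and $|w_j|<\mu^s$ for all $j<k$, then $v(w_k)\ge\theta^s$.
\end{lemma}

\begin{proof}
1. Put $V_s=\theta^s+3\delta\sum_{t=s}^\infty\rho^{-t}$. Since $\rho>\mu$,
\begin{equation}\label{V}
\mu^s+3\delta\le\rho^sV_s\le\mu^s+\frac\mu2,\qquad\rho^t(V_t-V_{t+1})-3\delta=(1-\theta)\mu^t .
\end{equation}
We prove by induction on $s$ that
\begin{equation}\label{claim}
v(w_k)\ge V_s\quad\text{for all }k\le k_s .
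\end{equation}
Assume this for all indices less than $s$, and let $k\le k_s$. If $s>1$, we may assume that $k>k_{s-1}$, because $V_{s-1}\ge V_s$. Put $j_t=k_t$ for $t<s$, $j_s=k$, and $p_t=v(w_{j_t})$. Then $p_t\ge V_t$ for $t<s$. Suppose that $p_s<V_s$.

2. We claim that
\begin{equation}\label{mass}
m_t(0,k)\ge\rho^t(p_t-p_{t+1})-3\delta,\qquad t<s .
\end{equation}
This is trivial if $j_t=j_{t+1}$. Otherwise $k_t<j_{t+1}\le k_{t+1}$, and so $\lambda_t(w_{k_t})>0$. By (\ref{kkt}),
$$
\la g_t,w_{j_t}\ra\ge\rho^tp_t-\delta,\qquad\la g_t,w_{j_{t+1}}\ra\le\rho^tp_{t+1}+\delta .
$$
By (\ref{push}), $\la g_t,w_{j_{t+1}}-w_{j_t}\ra\ge-m_t(0,k)-\delta$, and (\ref{mass}) follows.

3. The weights $a_t=\kappa_{s-t}\rho^t$ are nonnegative and nondecreasing in $t$. Summation by parts shows that $\sum_{t<s}a_t(p_t-p_{t+1})$ is nondecreasing in $p_1,\dots,p_{s-1}$ and nonincreasing in $p_s$. So this sum does not increase when each $p_t$ is replaced by $V_t$. By (\ref{mass}) and (\ref{V}),
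$$
\sum_{t=1}^{s-1}\kappa_{s-t}m_t(0,k)\ge(1-\theta)\sum_{t=1}^{s-1}\kappa_{s-t}\mu^t .
$$
By (\ref{start}) and the monotonicity of $\kappa_l$, also $\la g_s,w_0\ra\ge(1-\theta)\sum_{t\le0}\kappa_{s-t}\mu^t$. We insert both estimates into (\ref{push}) with $j=0$. Since $m_s(0,k)=0$, condition (\ref{kernel}) gives $\la g_s,w_k\ra\ge2\mu^s-\delta$. But by (\ref{kkt}) and (\ref{V}),
$$
\la g_s,w_k\ra\le\rho^sp_s+\delta<\mu^s+\mu/2+\delta .
$$
As $2\delta<\mu/2$, this is a contradiction, and (\ref{claim}) is proved.

4. If $k_s<\infty$, then equality holds in (\ref{kkt}) at $w_{k_s}$ for some $t\ge s$. Hence $|w_{k_s}|\ge\rho^sV_s-\delta\ge\mu^s$. Therefore the assumption that $|w_j|<\mu^s$ for all $j<k$ implies $k\le k_s$, and (\ref{claim}) applies.
\end{proof}

To satisfy (\ref{kernel}) for arbitrarily small $\tau$ we use the Hilbert matrix $\bigl(1/(s-t)\bigr)$, which is bounded although its triangular part is not. Let $E$ be the complex space $L_2(0,1)$, and let $g_t(\xi)=\sqrt{2\xi}\,e^{2\pi it\xi}$, $t\in\NN$. Then $(g_t,g_t)=1$, and $(g_s,g_t)=1/(\pi i(s-t))$ for $s\ne t$. So the $g_t$ are orthonormal for the real scalar product, and
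\begin{equation}\label{hilb}
-\la g_s,(1+i\tau)g_t\ra=\frac{\tau}{\pi(s-t)}\quad(s\ne t),\qquad-\la g_s,(1+i\tau)g_s\ra=-1 .
\end{equation}

\begin{lemma}\label{slow}
For these $g_t$ and every $T>0$ there are $\rho$, $\eps$, $\gamma>0$ and $w_0\in E$, $|w_0|\ge1$, with the following property. Let $\beta>0$, $\tau\ge T$, and let $w_k,z_k\in E$ satisfy, for all $k\ge0$,
\begin{equation}\label{orbit}
\begin{gathered}
z_{k+1}=z_k-\beta(1+i\tau)G(w_k),\\
|z_k-w_k|\le2\sqrt{2\ph(w_0)},\qquad\ph(w_k)\le\ph(w_0).
\end{gathered}
\end{equation}
Then
$$
\ph(w_k)\ge\frac{\eps^2}8\Bigl(\max_{j\le k}|w_j|\Bigr)^{-2\gamma}.
$$
For $T\ge20$ one can take $\gamma=20/T$, with $\eps$ and $w_0$ independent of $T$.
\end{lemma}

\begin{proof}
For $\mu\in(1,2]$ put
$$
\Lambda=\log\frac\mu{\mu-1}=\sum_{l\ge1}\frac{\mu^{-l}}l,\qquad\theta=1-\frac{2\pi}{T\Lambda},\qquad\kappa_l=\frac T{\pi l}.
$$
Choose $\mu$ so that $\theta\ge1/2$; for $T\ge20$ we take $\mu=2$. Define $\rho$ and $\delta$ as in Lemma~\ref{front}, and let
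$$
w_0=\frac{2\mu}{(\mu-1)\Lambda}\sum_{s\ge1}\frac{g_s}s,\qquad\eps=\frac{\delta}{4|w_0|}.
$$
Then $|w_0|\ge1$, and (\ref{kernel}) and (\ref{start}) hold with equality. By (\ref{size}) with $M=|w_0|$ we have $|G(w_k)|\le\delta$ and $|z_k-w_k|\le\delta/2$. Summing the recursion for $z_k$ and using (\ref{hilb}), we obtain (\ref{push}).

Let $B=\max_{j\le k}|w_j|\ge1$, and choose $s$ with $\mu^{s-1}\le B<\mu^s$. Lemma~\ref{front} gives $v(w_k)\ge\theta^s\ge\frac12B^{-\gamma}$ for any $\gamma\ge\log(1/\theta)/\log\mu$. If $T\ge20$, then $\log_2(1/\theta)\le2(1-\theta)\le20/T$.
\end{proof}

\section{The exponent has the right order}

\begin{theorem}\label{smooth}
Let $K\ge3$ and $T=K/15$. There exist a smooth problem with $K$ blocks, satisfying (\ref{lip}) and having the minimizer $x_*=0$, and a starting point $x_0\ne0$ such that:
\begin{enumerate}
\item[(i)] the sequence $\{x_n\}$ is unbounded;
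\item[(ii)] the sequence $\{n^\alpha\Delta_n\}$ is unbounded for some $\alpha<1$;
\item[(iii)] if $T\ge20$, then $\Delta_n\ge cR^2n^{-20/T}$ for all $n\in\NN$.
\end{enumerate}
With $T=\frac1{24}\log K$, there is such a problem in which $\nabla f$ is $1$-Lipschitz on the whole space.
\end{theorem}

\begin{proof}
1. Take $\ph$, $\gamma$ and $w_0$ from Lemma~\ref{slow}. Let $X_j=E$ and $\omega=e^{2\pi i/K}$, and put
\begin{equation}\label{f}
f(x)=\frac a2\sum_{\nu=1}^J|S_\nu(x)|^2+\eta\,\ph(S_0(x)),\qquad S_\nu(x)=\sum_{j=1}^K\omega^{\nu(j-1)}x^j .
\end{equation}
For the two assertions of the theorem we choose, respectively,
$$
J=1,\ a=\tfrac23,\ \eta=\tfrac13\qquad\text{and}\qquad J=\bigl\lfloor\tfrac{K-1}2\bigr\rfloor,\ a=\eta=\tfrac1K .
$$
In both cases $aJ+\eta\le1$, so (\ref{lip}) holds. In the second case $\nabla f$ is $1$-Lipschitz, because $\sum_{\nu=0}^{K-1}|S_\nu(x)|^2=K|x|^2$. Let all blocks of $x_0$ be equal to $w_0/K$. Then $S_0(x_0)=w_0$, $f(x_0)=\eta\ph(w_0)$, and
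$$
R^2=|w_0|^2/K+2\eta\ph(w_0)\le2\eta|w_0|^2 .
$$

2. Let $w_k$ and $\omega^{\nu k}\sigma_{\nu,k}$ be the values of $S_0$ and $S_\nu$ after $k$ single steps. Let $e_k$ be the increment of the block changed in the next step, and write $G_k=G(w_k)$. Then
\begin{equation}\label{rec}
e_k=-a\sum_{\nu=1}^J\sigma_{\nu,k}-\eta G_k,\quad w_{k+1}=w_k+e_k,\quad\omega^\nu\sigma_{\nu,k+1}=\sigma_{\nu,k}+e_k .
\end{equation}
Put
$$
\zeta_\nu=\frac1{\omega^\nu-1}=-\frac12-\frac i2\cot\frac{\pi\nu}K,\qquad\Gamma=1+a\sum_{\nu=1}^J\zeta_\nu .
$$
The last equation in (\ref{rec}) reads $\sigma_{\nu,k}=\zeta_\nu e_k-\zeta_\nu\omega^\nu(\sigma_{\nu,k+1}-\sigma_{\nu,k})$. Substituting this into the first one, we get
\begin{equation}\label{z}
z_{k+1}=z_k-\frac\eta\Gamma G_k\qquad\text{for}\quad z_k=w_k-\frac a\Gamma\sum_{\nu=1}^J\zeta_\nu\omega^\nu\sigma_{\nu,k}.
\end{equation}
Here $\eta/\Gamma=\beta(1+i\tau)$ with $\beta>0$ and
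\begin{equation}\label{tau}
\tau=\frac a{2-aJ}\sum_{\nu=1}^J\cot\frac{\pi\nu}K .
\end{equation}
We have $\cot(\pi\nu/K)\ge K/(6\nu)$ for $\nu\le K/3$, and $\sum_{\nu\le K/3}1/\nu\ge\frac12\log K$. Thus $\tau\ge T$ in both cases.

No step increases $f$, and $\eta\le a$. Hence $\ph(w_k)\le\ph(w_0)$ and $|\sigma_{\nu,k}|^2\le2\ph(w_0)$. Since $aJ\le1$, also $a\sum_\nu|\zeta_\nu|\le\re\Gamma+|\im\Gamma|\le2|\Gamma|$. So all of (\ref{orbit}) holds.

3. Let $r_n=\max_{m\le n}|x_m-x_0|$. Every point visited during the first $n$ cycles takes its blocks from two consecutive iterates. Hence $|w_k-w_0|\le\sqrt{2K}\,r_n$ for $k\le nK$. Since $\Delta_n\ge\eta\ph(w_{nK})$, Lemma~\ref{slow} yields
\begin{equation}\label{reverse}
\Delta_n\ge\frac{\eps^2R^2}{72|w_0|^2}\bigl(|w_0|+\sqrt{2K}\,r_n\bigr)^{-2\gamma},\qquad R\le3|w_0| .
\end{equation}
This is a reverse of (\ref{balance}), and it implies the three assertions.

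By Theorem~\ref{upper}, $\Delta_n\to0$. So $r_n\to\infty$, which is (i).

Suppose that $\Delta_n=O(n^{-\alpha})$ with $0<\alpha<1$. By (\ref{two}) and the Cauchy--Schwarz inequality,
$$
\sum_{2^m\le l<2^{m+1}}|d_l|\le\bigl(2^{m+1}\Delta_{2^m}\bigr)^{1/2},
$$
so that $r_n=O(n^{(1-\alpha)/2})$. Then (\ref{reverse}) gives $\alpha\le\gamma(1-\alpha)$. Thus (ii) holds for every $\alpha\in(\gamma/(1+\gamma),1)$.

Finally, (\ref{two}) gives $r_n\le R\sqrt n$. So the bracket in (\ref{reverse}) is at most $6|w_0|\sqrt{Kn}$. If $T\ge20$, then $\gamma=20/T\le1$, the numbers $\eps$ and $|w_0|$ are absolute constants, and $K^\gamma\le C$. This proves (iii).
\end{proof}

Shorter steps of a fixed size do not help, and infinite dimension is not essential.

\begin{remark}
Assertions (i) and (ii) remain true if the gradient is required to be $h$-Lipschitz for a prescribed $h\in(0,1)$. For a prescribed $n$, the estimate in (iii) is attained with blocks of dimension $O(\log Kn)$.
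\end{remark}

\begin{proof}
For the first statement take $a=\eta=h/K$ and $J=1$. The number $\tau$ in (\ref{tau}) is still positive, and we apply Lemma~\ref{slow} with $T=\tau$. For the second one, keep only $g_1,\dots,g_N$ in the definitions of $\mathcal C$ and $w_0$, and let $E$ be their complex span. The proof of Lemma~\ref{slow} remains valid as long as $B<2^N$, and $B\le C\sqrt{Kn}$.
\end{proof}

Next we realize the same iteration by Dykstra's algorithm. A closed loop of subspaces will produce the factor $1+i\tau$. The numerical ranges of such products of projections were studied in \cite{SNW}.

\begin{theorem}\label{dykstra}
Let $K\ge3$. There exist a closed convex cone $C_1$, closed subspaces $C_2,\dots,C_K$, and a point $u_0\ne0$ satisfying (\ref{mult}) with $u_*=0$, such that:
\begin{enumerate}
\item[(i)] the corrections in Dykstra's algorithm are unbounded;
\item[(ii)] the sequence $\{n^\alpha|u_n|^2\}$ is unbounded for some $\alpha<1$;
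\item[(iii)] if $K\ge300$, then $|u_n|^2\ge cR^2n^{-300/K}$ for all $n\in\NN$, with $R$ as in Corollary~\ref{cordyk}.
\end{enumerate}
\end{theorem}

\begin{proof}
1. Apply Lemma~\ref{slow} with $T=K/15$. Let $H=E\oplus E\oplus\R$, $\omega=e^{2\pi i/K}$ and $p=1/(8K)$. Consider the isometries
$$
U_jw=\bigl(\sqrt{1-p}\,w,\ \sqrt p\,\omega^jw\bigr)
$$
of $E$ into $E\oplus E$, and the subspaces $L_j=U_j(E)\oplus\R$. We set
$$
C_1=\{(U_0w,t):(w,t)\in\mathcal C\}\subset L_0,\qquad C_{j+1}=L_j\quad(1\le j<K),
$$
and $u_0=(U_0w_0,0)$. For $0\le j<K$ let
$$
x_*^{j+1}=\bigl(-\sqrt p\,h_j,\ \sqrt{1-p}\,\omega^jh_j,\ 0\bigr),\qquad
h_j=\frac{p\,\omega^{-j}-(1-p)}{K\sqrt{p(1-p)}}\,w_0 .
$$
Then $x_*^{j+1}\in L_j^\perp$ and $\sum_jx_*^j=u_0$. So $u_*=0$ and (\ref{mult}) holds. Moreover,
$$
R^2=|w_0|^2+\frac{|w_0|^2}K\Bigl(\frac p{1-p}+\frac{1-p}p\Bigr)\le9|w_0|^2 .
$$

2. For $j\ge2$ the correction $x^j$ is orthogonal to $C_j$. So it does not affect the projection onto $C_j$, and its last coordinate is zero. Hence the projection of $u_n+x_n^1=u_0-\sum_{j\ge2}x_n^j$ onto $L_0$ has the form $(U_0w_n,0)$, and $|w_n-w_0|\le\sqrt K|x_n|$.

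The first step of the next cycle leads to $u'=(U_0G(w_n),\eps v(w_n))$. We have $U_K=U_0$, and $U_{j+1}^*U_j$ is multiplication by $\zeta=1-p(1-\bar\omega)$. Therefore $u_{n+1}=(U_{K-1}\zeta^{K-1}G(w_n),\eps v(w_n))$. From $x_{n+1}^1=u_n+x_n^1-u'$ we obtain
$$
w_{n+1}=w_n-(1-\zeta^K)G(w_n).
$$
Let $y=1-\bar\omega$, so that $\re y=|y|^2/2$ and $\im y=\cot(\pi/K)\re y$. By the binomial formula, $|\zeta^K-1+Kpy|\le(Kp|y|)^2$, that is,
$$
|8(1-\zeta^K)-y|\le\tfrac14\re y .
$$
Hence $1-\zeta^K=\beta(1+i\tau)$ with $\beta>0$ and $\tau\ge\frac45\bigl(\frac K6-\frac14\bigr)\ge\frac K{15}$.

3. All the $C_j$ are cones, and the corrections lie in their polar cones. So the function $F$ from the proof of Corollary~\ref{cordyk} equals $\frac12|u|^2$ along the algorithm, and $F(x_*)=0$. As $\frac12|u'|^2=\ph(w_n)$, Lemma~\ref{cycle} gives
$$
\Delta_{n+1}\le\ph(w_n)\le\Delta_n=\tfrac12|u_n|^2 .
$$
Thus (\ref{orbit}) holds with $z_n=w_n$, and Lemma~\ref{slow} yields (\ref{reverse}). We finish as in step~3 of the proof of Theorem~\ref{smooth}.
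\end{proof}

In view of \cite{CP}, condition (\ref{mult}) guarantees $|u_n-u_*|^2=O(1/n)$ exactly when $K=2$. For two blocks and a general smooth $f$ our method gives no lower bound, since there the factor $1+i\tau$ becomes real.

\begin{problem}
Is $\alpha(2)=1$? Does $K\alpha(K)$ have a limit, and what is its value?
\end{problem}

\section{Cyclic and random descent are far apart}

Now let $X=\R^D$ and $K=D$, so that every block is a single coordinate. By Theorem~\ref{upper}, a fixed accuracy relative to $R^2$ is reached in $\exp(CD)$ cycles. This is sharp up to a logarithmic factor in the exponent. In contrast, by (C1), $2500$ random passes bring the expected error below $R^2/5000$ in every dimension.

\begin{theorem}\label{scalar}
For every sufficiently large $D$ there exist a convex function $f:\R^D\to\R$ satisfying (\ref{lip}) for the $D$ coordinates, with $\min f=f(0)=0$, and a point $x_0\ne0$ such that cyclic coordinate descent gives
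$$
f(x_n)\ge\frac{|x_0|^2+2f(x_0)}{5000}\qquad\text{for all }n\le\exp\Bigl(\frac{cD}{\log^4D}\Bigr).
$$
The same statement holds for cyclic descent with exact minimization in each coordinate.
\end{theorem}

We need many vectors $g_t$ in a space of small dimension. They come from the usual dyadic factorization of the matrix ${\rm sign}(s-t)$ and from the Johnson--Lindenstrauss lemma, which we state in its scalar product form.

\begin{lemmaX}[\cite{JL}]\label{jl}
Given $m\ge2$ vectors in the unit ball of a Euclidean space and $0<h<1$, there is a linear map into $\R^d$, $d\le Ch^{-2}\log m$, which changes their scalar products and squared norms by at most $h$.
\end{lemmaX}

\begin{lemma}\label{vectors}
For $q\in\NN$ and $N=2^q-1$ there are vectors $g_0,\dots,g_N$ in the unit ball of $\CC^d$, $d\le Cq^3$, such that
$$
\frac1{4q}\le\la ig_s,g_t\ra\le\frac1q\qquad\text{for }s>t .
$$
\end{lemma}

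\begin{proof}
Write the indices as binary words of length $q$. Take real orthonormal vectors $\xi_w$ indexed by the words $w$ of length less than $q$. Let $a_t$ be $q^{-1/2}$ times the sum of those $\xi_w$ for which $t$ begins with $w1$, and define $b_t$ in the same way with $w0$. Then $|a_t|^2+|b_t|^2=1$. Also $\la a_s,b_t\ra=1/q$ for $s>t$, and $\la a_s,b_t\ra=0$ otherwise. Let $A$ be the map from Lemma~\ref{jl} for these vectors and $h=1/(4q)$. Put $g_t=(Aa_t+iAb_t)/\sqrt2$. Then $|g_t|\le1$, and $2\la ig_s,g_t\ra=\la Aa_s,Ab_t\ra-\la Ab_s,Aa_t\ra$ differs from $1/q$ by at most $1/(2q)$ for $s>t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{scalar}]
1. Let $q$ be large. Take $E=\CC^d$ and $g_t$ from Lemma~\ref{vectors}, and let $I=\{1,\dots,N\}$. We set
$$
\mu=2,\quad\theta=1-2^{-q},\quad\kappa_1=2^{q+2},\quad\kappa_l=0\ \ (l\ge2),\quad\eps=10^{-3},
$$
so that $\rho=2/\theta$, $\delta=1/6$, and (\ref{kernel}) holds. For $w_0=-32q\,ig_0$ we have $8\le\la g_s,w_0\ra\le32$ for all $s\in I$. Hence (\ref{start}) holds, and (\ref{size}) applies with $M=16$.

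Within this proof $K=480\,q\,2^q$ denotes the number of copies of $E$. We use the function (\ref{f}) on $E^K=\R^{2dK}$, and the same $x_0$ as there, with
$$
J=1,\qquad\eta=\frac1{16\sqrt{2d}},\qquad a=1-\eta .
$$
For exact minimization we take $a=1$ instead. In that case we divide $f$ by $1+\eta$ at the very end; this restores (\ref{lip}) and does not change the iterates. The real coordinates are ordered block after block. For large $q$,
\begin{equation}\label{Rsmall}
|x_0|^2+2f(x_0)\le(32q)^2/K+256\,\eta\eps^2\le257\,\eta\eps^2 .
\end{equation}

2. Let $w_k$, $\sigma_k=\sigma_{1,k}$, $e_k$ and $G_k$ have the same meaning as in (\ref{rec}), where $k$ now counts the completed sweeps through single blocks. The quadratic part of $f$ does not couple different coordinates of one block. The gradient $G$ is evaluated at points within distance $|e_k|$ of $w_k$. So for both methods (\ref{rec}) holds with $G_k$ replaced by $G_k+\xi_k$, where each real coordinate of $\xi_k$ is at most $|e_k|$ in absolute value. Thus
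$$
|\xi_k|\le\sqrt{2d}\,|e_k|=|e_k|/(16\eta).
$$
The same replacement gives (\ref{z}). Neither method increases $f$, so by (\ref{size})
$$
\bar G:=\sup_k|G_k|\le16\eps^2,\qquad|z_k-w_k|\le2\sqrt{2\ph(w_0)}\le32\eps .
$$
Write $\eta/\Gamma=\beta_0(1+i\tau)$. By (\ref{tau}), $K/12\le\tau\le K/\pi$. Hence $|\eta/\Gamma|\le\beta_0K$, and also $|\eta/\Gamma|\le2\eta\le1$.

3. We show that the errors $\xi_k$ are harmless. Eliminating $\sigma_k$ from the modified equations (\ref{rec}), we get
$$
\omega e_{k+1}=(1-a)e_k+\eta\bigl(G_k+\xi_k-\omega G_{k+1}-\omega\xi_{k+1}\bigr).
$$
Here $1-a\le\eta\le1/16$, $|G_k-G_{k+1}|\le|e_k|$, and $|1-\omega|\le2\pi/K$. Therefore
$$
|e_{k+1}|\le\frac15|e_k|+\frac{7\eta}K|G_{k+1}| .
$$
Since $\sigma_0=0$, we have $|e_0|\le2\eta\bar G$. By induction $|e_k|\le2\eta\bar G\le1$ for all $k$. Summing the last displayed inequality gives
$$
\sum_{j\le l<k}|\xi_l|\le\frac5{64\eta}\Bigl(|e_j|+\frac{7\eta}K\sum_{j\le l<k}|G_l|\Bigr)\le\frac{\bar G}4+\frac1K\sum_{j\le l<k}|G_l| .
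$$
Now $|G_l|\le\sum_t\lambda_t(w_l)$ and $64\eps+\bar G/4<\delta$. So (\ref{z}) implies
$$
\la g_s,w_k-w_j\ra\ge\beta_0\sum_{j\le l<k}\sum_t\bigl(\tau\la ig_s,g_t\ra-\la g_s,g_t\ra-1\bigr)\lambda_t(w_l)-\delta .
$$
If $k\le k_{s+1}$, only indices $t\le s$ occur here. The coefficient in the bracket is at least $-2$ for $t=s$. For $t<s$ it is at least $\tau/(4q)-2\ge2\kappa_1$. This is (\ref{push}) with $\beta=2\beta_0$.

4. Let $n\le2^{N/2}$. For $j<nK$ and large $q$ we have $|w_j|\le32q+nK<2^N$. Lemma~\ref{front} gives $v(w_{nK})\ge\theta^N\ge1/e$, whence
$$
f(x_n)\ge\eta\ph(w_{nK})\ge\eta\eps^2/15 .
$$
Together with (\ref{Rsmall}) this gives the required inequality, also after division of $f$ by $1+\eta$.

The number of variables is $2dK\le Cq^42^q$. Given $D$, we take the largest $q$ with $Cq^42^q\le D$ and add variables on which $f$ does not depend. Then $N\ge cD/\log^4D$.
\end{proof}

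\begin{problem}
Can the factor $\log^4D$ in Theorem~\ref{scalar} be removed?
\end{problem}

\end{document}
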